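\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{wide,label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\ve}{\vec{\varepsilon}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\boldsymbol{a}}
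\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Excited multi-solitons with arbitrary speeds]{Excited multi-solitons with arbitrary speeds for the energy-critical wave equation in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing energy-critical wave equation in dimension $d\ge5$, we construct solutions which converge in the energy space, as $t\to+\infty$, to a sum of Lorentz transforms of prescribed stationary states with arbitrary distinct speeds. In dimension $5$, any non-degenerate states are allowed. This removes the decay and collinearity assumptions from a theorem of Yuan, and contains the existence theorem of Martel and Merle for ground states. We also dispense with non-degeneracy: under conditions on the tails of the states if $d=5,6$, and with no condition at all if $d\ge7$. The proof combines a nonlinear modulation along the whole kernel of the linearized operator with a Morawetz-type functional defined on the energy space.
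\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $d\ge5$ and $p=\frac{d+2}{d-2}$. We study the equation
\begin{equation}\label{wave}
\partial_t^2u-\Delta u=f(u),\qquad f(u)=|u|^{p-1}u,\qquad x\in\R^d,
\end{equation}
in the energy space $\cH=\dot H^1\times L^2$. By a solution on a time interval, we mean a distributional solution such that $\vec u=(u,\partial_tu)$ is continuous with values in $\cH$ and $u\in L^{2(d+1)/(d-2)}_{t,x}$ on compact subintervals. The Cauchy theory in this class can be found in \cite{KM,BCLPZ}.

The stationary solutions, or \emph{states}, are the elements of
\[
\Sigma=\{q\in\dot H^1(\R^d)\setminus\{0\}:\ \Delta q+f(q)=0\}.
\]
Up to sign, translation and dilation, the only state of constant sign is the ground state $W=(1+\frac{|x|^2}{d(d-2)})^{-(d-2)/2}$. Sign-changing states are called \emph{excited states}; see \cite{Ding,PMPP} for their existence. The set $\Sigma$ is invariant under the conformal group, which is generated by translations, dilations, orthogonal maps and the Kelvin transform $q^*(x)=|x|^{2-d}q(x/|x|^2)$.

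For $\ell\in\R^d$ with $|\ell|<1$ and a function $v$, set
\[
A_\ell=(\mathrm{Id}-\ell\otimes\ell)^{-1/2},\qquad v_\ell(x)=v(A_\ell x).
\]
If $q\in\Sigma$, then the traveling wave $q_\ell(x-\ell t)$ solves \eqref{wave}.

Let $\cL_q=-\Delta-f'(q)$ and $\cZ_q=\{v\in\dot H^1:\cL_qv=0\}$. This kernel contains the tangent space at $q$ to the conformal orbit of $q$, namely
\begin{multline*}
\widetilde\cZ_q=\Span\big\{\tfrac{d-2}2q+x\cdot\nabla q,\ \ \partial_iq,\ \ x_i\partial_jq-x_j\partial_iq,\\
|x|^2\partial_iq-2x_i\,x\cdot\nabla q-(d-2)x_iq\ :\ 1\le i,j\le d\big\}.
\end{multline*}
Every state is $O(|x|^{2-d})$ at infinity (Lemma~\ref{le:states}). We use the terminology of \cite{DKM,Y20}.

\begin{definition}
Let $q\in\Sigma$.
\begin{enumerate}
\item The state $q$ is \emph{non-degenerate} if $\cZ_q=\widetilde\cZ_q$.
\item The state $q$ is \emph{decaying} if $|q(x)|\lesssim\langle x\rangle^{1-d}$. In this case, $\bp(q)=\nabla q^*(0)$ is called the \emph{dipole} of $q$.
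\end{enumerate}
\end{definition}

\begin{theorem}[Multi-solitons with arbitrary speeds]\label{thm}
Let $N\ge2$, let $q_1,\dots,q_N\in\Sigma$, and let $\ell_1,\dots,\ell_N$ be distinct points of the open unit ball of $\R^d$. Suppose that one of the following holds, and define $\sigma$ accordingly.
\begin{enumerate}[label={\rm(\alph*)}]
\item $d\in\{5,6\}$ and all the $q_n$ are non-degenerate; $\sigma=d-2$.
\item $d\in\{5,6\}$, all the $q_n$ are decaying and, if $d=5$,
\begin{equation}\label{balance}
\sum_{n'\ne n}\frac{\bp(q_{n'})\cdot s_{n,n'}}{|s_{n,n'}|^5}=0\quad\text{for all }n,\quad\text{where }s_{n,n'}=A_{\ell_{n'}}(\ell_n-\ell_{n'});
\end{equation}
$\sigma=5$.
\item $d\ge7$, with no assumption on the states; $\sigma=\frac{d+3}2$.
\end{enumerate}
Set $Q_n(t,x)=q_n(A_{\ell_n}(x-\ell_nt))$ and $\vec Q_n=(Q_n,\partial_tQ_n)$. Then \eqref{wave} has a solution $u$ on some interval $[T_0,+\infty)$ such that
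\begin{equation}\label{thm:est}
\Big\|\vec u(t)-\sum_{n=1}^N\vec Q_n(t)\Big\|_{\cH}\le Ct^{2-\sigma}\qquad\text{for all }t\ge T_0.
\end{equation}
\end{theorem}

Case (b) requires no information on the kernel. It applies to all excited states once they are placed in a suitable conformal position.

\begin{corollary}\label{cor}
Let $d\in\{5,6\}$, let $q_1,\dots,q_N$ be any excited states, and let the speeds $\ell_n$ be distinct. If $d=5$, assume either that the speeds lie in an affine hyperplane (this is automatic for $N\le5$), or that $(\ell_1,\dots,\ell_N)$ avoids a certain Lebesgue null set depending only on $N$. Then, after replacing each $q_n$ by a suitable conformal image, \eqref{thm:est} holds with $\sigma=5$.

If $d=5$, the speeds lie in a hyperplane and the $q_n$ are decaying, then it suffices to rotate each $q_n$.
\end{corollary}

\begin{remark}
The main theorem of Yuan \cite{Y20} concerns $d=5$, collinear speeds, and states which are both non-degenerate and decaying. Case (a) drops the collinearity and the decay. In particular, ground states and excited states may be mixed, a situation left open in \cite{Y20}. For non-degenerate decaying states in dimension $5$, our proof also works with $\sigma=4$, which gives the rate $t^{-2}$. Since $W$ is non-degenerate, case (a) contains \cite[Theorem 1]{MM25}.
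\end{remark}

\begin{remark}
Non-degeneracy of excited states has been verified only for particular families, see for instance \cite{MW,NP}. Case (c) says that for $d\ge7$ \emph{every} finite family of traveling waves with distinct speeds is the asymptotic state of a solution.
\end{remark}

\begin{remark}
We do not prove the analogue of (c) for $d=5,6$, and it may be false. Formally, the coordinate $b$ along a degenerate direction obeys an equation such as $\ddot b=b^2+ct^{-\sigma}$, where $t^{-\sigma}$ is the size of the interactions. This equation has no solution tending to $0$ if $2<\sigma<4$ and $c>0$, or if $\sigma=4$ and $c$ is large. The assumptions in (b) ensure $\sigma>4$. This heuristic is not used below.
\end{remark}

The construction of multi-solitons by uniform backward estimates and compactness goes back to Merle \cite{Me} and Martel \cite{Ma}. Exponential instabilities were handled by a topological argument by C\^ote, Martel and Merle \cite{CMM}. For the Klein--Gordon equation, where the interactions are exponentially small, C\^ote and Martel \cite{CM} treated arbitrary bound states by a linear modulation along the kernel. For \eqref{wave} with $d=5$ and ground states, Martel and Merle \cite{MM16} dealt with two solitons and with collinear speeds, and Yuan \cite{Y19} with small speeds. Arbitrary speeds were reached by Martel and Merle in \cite{MM25}. Excited states were considered in \cite{Y20} and, for $d=4$, in \cite{Y21}. See also \cite{Ka} for $d=3$, and \cite{MM26} for a classification of collinear multi-solitons. The authors of \cite{MM25} expect their method to extend to $d\ge6$ and to improve \cite{Y20,Y21}; case (a) confirms part of this expectation. To our knowledge, no earlier construction for \eqref{wave} covers states not known to be non-degenerate.

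We follow the general scheme of \cite{MM16,Y20}, with three changes. First, we modulate along a curved family of profiles tangent to the whole kernel. For a non-degenerate state this is the conformal orbit, as in \cite{DKM}. The quadratic error created by the linear modulation of \cite{Y20}, which led to the decay assumption there, then disappears. Second, our energy functional uses the dilation field $x/t$, frozen near each soliton by a slowly varying cut-off. A field of this type was introduced for the multi-soliton problem in \cite{MM25}, in a weighted space. We continue it at large distances by the multiplier of Morawetz \cite{Mo}. The resulting functional is defined on $\cH$, and no refined approximate solution is needed. Third, the approximating solutions solve a truncated equation. This makes all computations legitimate in $\cH$, even for $d\ge7$, where $f$ is not $C^2$.

Section~\ref{S:2} deals with one state and its linearized operator. In Section~\ref{S:3} we estimate the interactions and decompose solutions near a sum of solitons. Section~\ref{S:4} contains the energy estimate and the proofs of Theorem~\ref{thm} and Corollary~\ref{cor}.

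\subsection{Notation}
Integrals are over $\R^d$ unless otherwise stated. We set $\Delta_\ell=\Delta-(\ell\cdot\nabla)^2$, so that $\Delta_\ell v_\ell=(\Delta v)_\ell$. For pairs of functions, let
\[
\omega(\vec v,\vec w)=\int(v_1w_2-v_2w_1).
\]
Let $X$ be the Banach space of $C^2$ functions with finite norm
\[
\|v\|_X=\sum_{j=0}^2\sup_x\,\langle x\rangle^{d-2+j}|\nabla^jv(x)|.
\]
Since $d\ge5$, we have $X\subset H^2$. We use freely the Sobolev inequality $\|v\|_{L^{p+1}}\lesssim\|\nabla v\|_{L^2}$ and the Hardy inequality $\||x-x_0|^{-1}v\|_{L^2}\lesssim\|\nabla v\|_{L^2}$. Finally, with $\beta=\min(1,p-1)$,
\begin{equation}\label{holder}
|f'(u+v)-f'(u)|\lesssim(|u|+|v|)^{p-1-\beta}|v|^\beta .
\end{equation}

\section{Spectral theory for a general state}\label{S:2}

\subsection{Conformal transforms and families of states}
Let $\pi:\R^d\to\Sp^d$ be the inverse stereographic projection, and write
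\[
v(x)=\Big(\frac2{1+|x|^2}\Big)^{\frac{d-2}2}\tilde v(\pi(x)).
\]
The map $\tilde v\mapsto v$ is an isomorphism from $H^1(\Sp^d)$ onto $\dot H^1(\R^d)$. It is bounded from $C^2(\Sp^d)$ to $X$, because $|\nabla^j\pi|\lesssim\langle x\rangle^{-1-j}$ for $j\ge1$. With $P=-\Delta_{\Sp^d}+\frac{d(d-2)}4$, the equations $\Delta q+f(q)=0$ and $\cL_q\Psi=0$ become $P\tilde q=f(\tilde q)$ and $P\tilde\Psi=f'(\tilde q)\tilde\Psi$. Conformal transformations correspond to the action $\tilde v\mapsto|\det Dg|^{\frac{d-2}{2d}}\,\tilde v\circ g$ of the M\"obius group of $\Sp^d$.

\begin{lemma}\label{le:states}
Let $q\in\Sigma$.
\begin{enumerate}
\item We have $\tilde q\in C^3(\Sp^d)$ and $q\in X$. The space $\cZ_q$ is a finite-dimensional subspace of $X$.
\item The state $q$ is decaying if and only if $q^*(0)=0$. In this case, as $|x|\to\infty$,
\begin{equation}\label{dipole}
q(x)=|x|^{-d}\,\bp(q)\cdot x+O(|x|^{-d}),\qquad\nabla q(x)=O(|x|^{-d}).
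\end{equation}
\item If $q$ is an excited state and $\bp\in\R^d\setminus\{0\}$, then some conformal image of $q$ is decaying with dipole $\bp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). By the Brezis--Kato lemma \cite{BK}, an $H^1$ solution of $Pv=Vv$ with $V\in L^{d/2}$ belongs to every $L^r$, $r<\infty$. As $f'$ is locally H\"older continuous, $L^r$ and Schauder estimates give $\tilde q\in C^3$, and $\tilde\Psi\in C^2$ for $\Psi\in\cZ_q$. The kernel of $P-f'(\tilde q)$ is finite-dimensional since $\Sp^d$ is compact.

Proof of (ii). The function $q^*$ belongs to $\Sigma$, so it is $C^2$. Insert its Taylor expansion at $0$ in $q(x)=|x|^{2-d}q^*(x/|x|^2)$ and in the gradient of this formula.

Proof of (iii). Take a ball contained in $\{q>0\}$ with a zero $x_0$ of $q$ on its boundary. Since $q$ is superharmonic in this ball, Hopf's lemma gives $\nabla q(x_0)\ne0$. The Kelvin transform of $q(x_0+\cdot)$ is decaying with dipole $\nabla q(x_0)$. By \eqref{dipole}, rotations and dilations then produce every non-zero dipole.
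\end{proof}

\begin{definition}\label{def:int}
Let $m>1$, $q\in\Sigma$ and $K=\dim\cZ_q$. We call $q$ \emph{integrable of order $m$} if there is a $C^1$ map $b\mapsto q^b$ from a neighborhood of $0\in\R^K$ to $X$ such that $q^0=q$, the functions $\Psi_k=\partial_{b_k}q^b|_{b=0}$ form a basis of $\cZ_q$, and
\begin{equation}\label{integrable}
\big|(\Delta+f'(q^b))\partial_{b_k}q^b\big|\lesssim|b|^{m-1}\langle x\rangle^{-d-2},\qquad k=1,\dots,K.
\end{equation}
\end{definition}

\begin{lemma}\label{le:int}
Every state is integrable of order $1+\beta$. A non-degenerate state is integrable of every order.
\end{lemma}

\begin{proof}
In general, take a basis $(\Psi_k)$ of $\cZ_q$ and $q^b=q+\sum_kb_k\Psi_k$. The left-hand side of \eqref{integrable} is $|(f'(q^b)-f'(q))\Psi_k|$, which is $O(|b|^\beta\langle x\rangle^{-d-2})$ by \eqref{holder}.

If $q$ is non-degenerate, choose $\xi_1,\dots,\xi_K$ in the Lie algebra of the M\"obius group whose infinitesimal actions on $q$ form a basis of $\widetilde\cZ_q=\cZ_q$. Let $q^b$ be the image of $q$ under $\exp(\sum_kb_k\xi_k)$. Since $\tilde q\in C^3$, the map $b\mapsto\widetilde{q^b}$ is $C^1$ with values in $C^2(\Sp^d)$. Differentiating $\Delta q^b+f(q^b)=0$, we see that the left-hand side of \eqref{integrable} vanishes.
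\end{proof}

\subsection{Spectral analysis of $\cL_q$}

\begin{lemma}\label{le:spec}
Let $q\in\Sigma$. On $L^2$, the negative spectrum of $\cL_q$ consists of finitely many eigenvalues $-\lambda_1^2,\dots,-\lambda_J^2$, counted with multiplicity, with $\lambda_j>0$ and $J\ge1$. Let $(Y_j)$ be corresponding orthonormal eigenfunctions.
\begin{enumerate}
\item For all $\lambda<\lambda_j$, we have $e^{\lambda\langle x\rangle}Y_j\in H^2$.
\item If $v\in\dot H^1$ and $\int vY_j=0$ for all $j$, then $\langle\cL_qv,v\rangle\ge0$, with equality only if $v\in\cZ_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The potential is $O(\langle x\rangle^{-4})$, so the form $\int f'(q)v^2$ is compact on $\dot H^1$. Hence the negative spectral subspace is finite-dimensional. It is non-trivial because $\langle\cL_qq,q\rangle<0$. Part (i) is Agmon's decay estimate \cite{Ag} for a bounded potential tending to zero.

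The inequality in (ii) holds on $H^1$ by the spectral theorem, and on $\dot H^1$ by density. In case of equality, the Cauchy--Schwarz inequality gives $\langle\cL_qv,w\rangle=0$ for all $w\in\dot H^1$ orthogonal to the $Y_j$. Since also $\langle\cL_qv,Y_j\rangle=0$, we obtain $\cL_qv=0$.
\end{proof}

\subsection{Coercivity of $H_\ell$}
Fix $q\in\Sigma$, a basis $(\Psi_k)$ of $\cZ_q$, and $|\ell|<1$. Let $\gamma=(1-|\ell|^2)^{-1/2}$. We denote by $H_\ell$ the following quadratic form on $\cH$, and also its polar form:
\begin{equation}\label{defH}
\begin{aligned}
H_\ell(\vec v)&=\int\big(|\nabla v_1|^2+v_2^2+2v_2\,\ell\cdot\nabla v_1-f'(q_\ell)v_1^2\big)\\
&=\gamma^{-1}\langle\cL_qv,v\rangle+\|v_2+\ell\cdot\nabla v_1\|_{L^2}^2,\qquad\text{where }v_1=v_\ell .
\end{aligned}
\end{equation}
Set $\alpha_j=\lambda_j/\gamma$ and
\begin{gather*}
\vec\Psi_{k}=\big((\Psi_k)_\ell,\,-\ell\cdot\nabla(\Psi_k)_\ell\big),\\
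Y_j^\pm=e^{\mp\gamma\lambda_j\ell\cdot x}(Y_j)_\ell,\qquad\vec Y_j^\pm=\big(Y_j^\pm,\,(\pm\alpha_j-\ell\cdot\nabla)Y_j^\pm\big).
\end{gather*}
Since $|\gamma\ell\cdot x|\le|\ell||A_\ell x|$, we have $e^{c\langle x\rangle}Y_j^\pm\in H^2$ for some $c>0$.

The function $e^{\pm\alpha_jt}Y_j^\pm(x-\ell t)$ is the Lorentz transform of $e^{\pm\lambda_jt}Y_j(x)$. It therefore solves the wave equation linearized at $q_\ell(x-\ell t)$. In terms of the operator
\[
\mathsf A\vec w=\big(w_2+\ell\cdot\nabla w_1,\ \Delta w_1+f'(q_\ell)w_1+\ell\cdot\nabla w_2\big),
\]
this reads $\mathsf A\vec Y_j^\pm=\pm\alpha_j\vec Y_j^\pm$. We also have $\mathsf A\vec\Psi_k=0$. Integration by parts gives $H_\ell(\vec v,\vec w)=-\omega(\vec v,\mathsf A\vec w)$ for these functions $\vec w$. Thus, for all $\vec v\in\cH$,
\begin{equation}\label{HY}
H_\ell(\vec v,\vec Y_j^\pm)=\mp\alpha_j\,\omega(\vec v,\vec Y_j^\pm),\qquad H_\ell(\vec v,\vec\Psi_k)=0,\qquad\omega(\vec\Psi_k,\vec Y_j^\pm)=0,
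\end{equation}
the third identity being a consequence of the first two. Finally, fix $\zeta_k\in C_c^\infty$ such that $\int\zeta_k(\Psi_{k'})_\ell=\delta_{kk'}$.

The next statement is a version of the coercivity results of \cite{CM} and \cite[Section 2]{Y20}. We prove it to make clear that nothing is assumed on $q$.

\begin{proposition}\label{pr:coer}
The linear forms $\vec v\mapsto\int v_1\zeta_k$ and $\vec v\mapsto\omega(\vec v,\vec Y_j^\pm)$ on $\cH$ are linearly independent. There exists $\mu>0$ such that, for all $\vec v\in\cH$,
\begin{equation}\label{coer}
H_\ell(\vec v)\ge\mu\|\vec v\|_\cH^2-\mu^{-1}\Big[\sum_k\Big(\int v_1\zeta_k\Big)^2+\sum_{j,\pm}\omega(\vec v,\vec Y_j^\pm)^2\Big].
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Independence. Let $E^\pm=\Span(\vec Y_j^\pm)$ and $E^0=\Span(\vec\Psi_k)$. Eigenvectors of $\mathsf A$ for distinct eigenvalues are independent, and the $\vec Y_j^\pm$ with a given eigenvalue are independent because the $Y_j$ are. Hence the sum $E^+\oplus E^-\oplus E^0$ is direct and $\dim E^\pm=J$. It follows that the forms $\omega(\cdot,\vec Y_j^\pm)$ are independent. They vanish on $E^0$, where the forms $\int v_1\zeta_k$ are independent. This proves the first assertion.

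\textbf{Step 2.} Positivity. By \eqref{HY} and the symmetry of $H_\ell$, we have $(\alpha_i+\alpha_j)\omega(\vec Y_i^+,\vec Y_j^+)=0$. So $H_\ell$ vanishes on $E^+$. Let
\[
V=\Big\{\vec v\in\cH:\int v_1(Y_j)_\ell=0\text{ for all }j\Big\}.
\]
By \eqref{defH} and Lemma~\ref{le:spec}, $H_\ell\ge0$ on $V$, with equality only on $E^0$. Hence $V\cap E^+=\{0\}$, and $\cH=V\oplus E^+$ by counting dimensions.

Let $V_0$ be the common kernel of all the linear forms in the statement. Suppose that $\vec v\in V_0$ and $H_\ell(\vec v)\le0$, and write $\vec v=\vec w+\vec e$ with $\vec w\in V$, $\vec e\in E^+$. By \eqref{HY}, $H_\ell(\vec w)=H_\ell(\vec v)\le0$, so $\vec w\in E^0$. Thus $\vec v\in E^0\oplus E^+$. In the same way, $\vec v\in E^0\oplus E^-$. Therefore $\vec v\in E^0\cap V_0=\{0\}$.

\textbf{Step 3.} Conclusion. Suppose that $\vec v_i\in V_0$ are unit vectors with $H_\ell(\vec v_i)\to0$. After extraction, they converge weakly to some $\vec v\in V_0$. The potential term in \eqref{defH} is weakly continuous, and the remaining part is a positive form bounded below by $(1-|\ell|)\|\cdot\|^2_\cH$. So $H_\ell(\vec v)\le0$, whence $\vec v=0$, and then $\liminf H_\ell(\vec v_i)\ge1-|\ell|$. This contradiction shows that $H_\ell$ is coercive on $V_0$. Decomposing $\vec v$ along $V_0$ and a finite-dimensional complement, we obtain \eqref{coer}.
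\end{proof}

\section{Decomposition near a sum of $N$ solitons}\label{S:3}

From now on, the $q_n$ and $\ell_n$ are as in Theorem~\ref{thm}, and $t$ is large. Set $y_n=x-\ell_nt$. The convex sets
\[
\Omega_n(t)=\{x:|y_n|\le|y_{n'}|\text{ for all }n'\}
\]
cover $\R^d$. On $\Omega_n$, we write $z=\langle y_n\rangle$, and we have
\begin{equation}\label{sep}
\langle y_{n'}\rangle\gtrsim t+z\qquad\text{for }n'\ne n.
\end{equation}
The following lemma contains all that we use of assumptions (a)--(c).

\begin{lemma}\label{le:inter}
There exists $m>1$ such that all the $q_n$ are integrable of order $m$ and
\begin{equation}\label{exponents}
\sigma\ge3,\qquad(m-1)(\sigma-2)>2,\qquad(1-\beta)(\sigma-1)<\tfrac{d-2}2.
\end{equation}
Moreover, $G^0=f(\sum_nQ_n)-\sum_nf(Q_n)$ satisfies $\|G^0\|_{L^2}\lesssim t^{-\sigma}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:int}, we may take $m=4$ in case (a), $m=2$ in case (b), and $m=p$ in case (c). In the first two cases, $\beta=1$ and \eqref{exponents} is clear. In case (c),
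\[
(m-1)(\sigma-2)=\frac{2(d-1)}{d-2}>2,\qquad(1-\beta)(\sigma-1)=\frac{(d-6)(d+1)}{2(d-2)}<\frac{d-2}2 .
\]
On $\Omega_n$, all the $Q_{n'}$ are $O(z^{2-d})$, so that
\begin{equation}\label{G0}
|G^0|\lesssim z^{-4}\Big|\sum_{n'\ne n}Q_{n'}\Big|+\sum_{n'\ne n}|Q_{n'}|^p .
\end{equation}
If all the states are $O(\langle x\rangle^{-\tau})$ with $\tau\ge d-2$, then \eqref{sep} gives $|G^0|\lesssim z^{-4}(t+z)^{-\tau}$. For $d\le6$, we have $z^{-4}\in L^2$, and so $\|G^0\|_{L^2}\lesssim t^{-\tau}$. This settles (a), and (b) for $d=6$. In case (c), we have $\sigma\le d-2$, hence $|G^0|\lesssim t^{-\sigma}z^{-(d+1)/2}$, which suffices.

There remains (b) for $d=5$. By \eqref{dipole} and \eqref{balance},
\[
\sum_{n'\ne n}Q_{n'}(t,\ell_nt)=\sum_{n'\ne n}q_{n'}(ts_{n,n'})=O(t^{-5}).
\]
Also, $|\nabla Q_{n'}|\lesssim t^{-5}$ on the convex set $\Omega_n$ for $n'\neq n$. Thus $|\sum_{n'\ne n}Q_{n'}|\lesssim t^{-5}z$ on $\Omega_n$. Now \eqref{G0} gives $|G^0|\lesssim t^{-5}z^{-3}$, and $z^{-3}\in L^2(\R^5)$.
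\end{proof}

For each $n$, fix a family $q_n^{b_n}$, $b_n\in\R^{K_n}$, as in Definition~\ref{def:int}. For small $b=(b_{n,k})$, set
\begin{gather*}
U_n=q_n^{b_n}(A_{\ell_n}y_n),\qquad U=\sum_nU_n,\qquad\vec U=\sum_n(U_n,-\ell_n\cdot\nabla U_n),\\
\Psi_{n,k}=\partial_{b_{n,k}}U_n,\qquad\vec\Psi_{n,k}=(\Psi_{n,k},-\ell_n\cdot\nabla\Psi_{n,k}).
\end{gather*}
Uniformly in $b$, we have
\begin{equation}\label{decay}
|\nabla^jU_n|+|\nabla^j\Psi_{n,k}|\lesssim\langle y_n\rangle^{2-d-j}\quad(j\le2),\qquad\Big\|\vec U-\sum_n\vec Q_n\Big\|_\cH\lesssim|b|.
\end{equation}
We write $H_n$, $\zeta_{n,k}$, $\vec Y_{n,j}^\pm$, $\alpha_{n,j}$ for the objects attached to $(q_n,\ell_n)$ in Section~\ref{S:2}, all functions being evaluated at $y_n$. The error of the ansatz and its derivatives are
\[
G=f(U)+\sum_n\Delta_{\ell_n}U_n,\qquad G_{n,k}=\partial_{b_{n,k}}G=(\Delta_{\ell_n}+f'(U))\Psi_{n,k}.
\]
Note that $G=G^0$ for $b=0$.

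\begin{lemma}\label{le:G}
For small $b$ and large $t$,
\begin{align}
\|G_{n,k}\|_{L^2}+\|G_{n,k}\|_{L^{(p+1)/p}}&\lesssim|b|^{m-1}+t^{-3},\label{est:Gnk}\\
\|G\|_{L^2}&\lesssim t^{-\sigma}+|b|^m+|b|t^{-3}.\label{est:G}
\end{align}
Moreover, $\|f'(U)-\sum_nf'(Q_n)\|_{L^{d/2}}\to0$ as $t^{-1}+|b|\to0$.
\end{lemma}

\begin{proof}
By \eqref{integrable}, $|(\Delta_{\ell_n}+f'(U_n))\Psi_{n,k}|\lesssim|b|^{m-1}\langle y_n\rangle^{-d-2}$. On $\Omega_n$, by \eqref{holder}, \eqref{sep} and $(d-2)\beta\ge3$,
\[
|(f'(U)-f'(U_n))\Psi_{n,k}|\lesssim z^{-4}\Big(\frac z{t+z}\Big)^{(d-2)\beta}z^{2-d}\le t^{-3}z^{1-d}.
\]
On $\Omega_{n'}$ with $n'\ne n$, the same quantity is $O(z^{-4}(t+z)^{2-d})=O(t^{-3}z^{1-d})$. Since $d\ge5$, the function $z^{1-d}$ lies in $L^2\cap L^{(p+1)/p}$. This proves \eqref{est:Gnk}. Integration in $b$ and Lemma~\ref{le:inter} give \eqref{est:G}. The last assertion follows by dominated convergence in the variable $y_n$ on each $\Omega_n$, with a multiple of $z^{-4}$ as dominating function.
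\end{proof}

We now truncate the nonlinearity. For $T$ larger than $\sup|U|$, let
\[
f_T(u)=\int_0^up\min(|s|,T)^{p-1}\dd s,\qquad F_T(u)=\int_0^uf_T(s)\,\dd s,
\]
and consider the equation
\begin{equation}\label{waveT}
\partial_t^2u-\Delta u=f_T(u).
\end{equation}
Uniformly in $T$, we have $0\le f_T'\le f'$, and $f_T'$ satisfies \eqref{holder}. Also $f_T(U)=f(U)$ and $f_T'(U)=f'(U)$.

Since $f_T'(u)\le C_T|u|^{(p-1)/2}$, H\"older's inequality shows that $f_T$ maps $L^{p+1}$ to $L^2$ and is Lipschitz on bounded sets. By the contraction principle, \eqref{waveT} is therefore locally well-posed in $\cH$. Its solutions depend continuously on the data, and extend as long as they stay bounded in $\cH$. All the constants below are independent of $T$.

Given $\e\in\dot H^1$, set
\begin{gather*}
\Phi=F_T(U+\e)-F_T(U)-f(U)\e,\\
R_1=f_T(U+\e)-f(U),\qquad R_2=R_1-f'(U)\e .
\end{gather*}
For $\|\nabla\e\|_{L^2}\le1$, Taylor's formula, \eqref{holder} and H\"older's inequality yield
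\begin{gather}
|\Phi|+|\e R_1|\lesssim|U|^{p-1}\e^2+|\e|^{p+1},\label{Taylor1}\\
\|R_2\|_{L^{(p+1)/p}}\lesssim\|\nabla\e\|_{L^2}^{1+\beta},\qquad\|2\Phi-f'(U)\e^2\|_{L^1}\lesssim\|\nabla\e\|_{L^2}^{2+\beta}.\label{Taylor2}
\end{gather}

\begin{proposition}[Decomposition]\label{pr:dec}
There exist $\delta_0>0$ and $T_1$ with the following property. Let $u$ solve \eqref{waveT} on an interval of $[T_1,\infty)$ on which $\|\vec u-\sum_n\vec Q_n\|_\cH\le\delta_0$. Then there is a unique small $b(t)$ such that $\ve=(\e,\eta)=\vec u-\vec U$ satisfies
\begin{equation}\label{orth}
\int\e\,\zeta_{n,k}=0\qquad\text{for all }n,k.
\end{equation}
The function $b$ is $C^1$, it depends continuously on $(t,\vec u(t))$, and $|b|\lesssim\|\vec u-\sum_n\vec Q_n\|_\cH$. In addition, the following hold.
\begin{enumerate}
\item \emph{Equation.} With $(\Mod_1,\Mod_2)=\sum_{n,k}\dot b_{n,k}\vec\Psi_{n,k}$,
\begin{equation}\label{eq:e}
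\partial_t\e=\eta-\Mod_1,\qquad\partial_t\eta=\Delta\e+R_1+G-\Mod_2 .
\end{equation}
\item \emph{Parameters.}
\begin{equation}\label{est:b}
|\dot b|\lesssim\|\ve\|_\cH .
\end{equation}
\item \emph{Exponential directions.} The functions $a^\pm_{n,j}=\omega(\ve,\vec Y^\pm_{n,j})$ are $C^1$ and
\begin{equation}\label{est:a}
|\dot a_{n,j}^\pm\pm\alpha_{n,j}a_{n,j}^\pm|\le o(1)\|\ve\|_\cH+C\|G\|_{L^2},
\end{equation}
where $o(1)\to0$ as $t^{-1}+|b|+\|\ve\|_\cH\to0$, uniformly in $u$ and $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Jacobian matrix of $b\mapsto(\int U\zeta_{n,k})_{n,k}$ is $(\int\Psi_{n',k'}\zeta_{n,k})$. It tends to the identity as $t^{-1}+|b|\to0$. The inverse function theorem, applied uniformly in $t$, gives $b$ with the stated bound and continuity. Since $t\mapsto\int u\zeta_{n,k}$ is $C^1$, so is $b$.

Proof of (i). Subtract from \eqref{waveT} the identity
\[
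\partial_t\vec U=\sum_n\big(-\ell_n\cdot\nabla U_n,\ (\ell_n\cdot\nabla)^2U_n\big)+(\Mod_1,\Mod_2).
\]

Proof of (ii). Differentiating \eqref{orth}, we find
\[
\int\Mod_1\zeta_{n,k}=\int\eta\,\zeta_{n,k}-\int\e\,\ell_n\cdot\nabla\zeta_{n,k}=O(\|\ve\|_\cH).
\]
It remains to invert the Jacobian matrix above.

Proof of (iii). The pair $e^{\pm\alpha_{n,j}t}\vec Y_{n,j}^\pm$ solves the system linearized at $Q_n$, and this system preserves $\omega$. Hence, by \eqref{eq:e},
\begin{align*}
\dot a_{n,j}^\pm\pm\alpha_{n,j}a_{n,j}^\pm={}&-\int\big[(f'(U)-f'(Q_n))\e+R_2+G\big]Y_{n,j}^\pm\\
&-\sum_{n',k}\dot b_{n',k}\,\omega(\vec\Psi_{n',k},\vec Y_{n,j}^\pm).
\end{align*}
By dominated convergence, $\|(f'(U)-f'(Q_n))Y_{n,j}^\pm\|_{L^{(p+1)/p}}=o(1)$. The term containing $R_2$ is $O(\|\ve\|_\cH^{1+\beta})$ by \eqref{Taylor2}. Finally, $\omega(\vec\Psi_{n',k},\vec Y_{n,j}^\pm)=o(1)$. For $n'\ne n$ this is due to the separation of the solitons. For $n'=n$ it follows from \eqref{HY} and continuity in $b$. We conclude with \eqref{est:b}.
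\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{S:4}

We solve \eqref{waveT} backwards from the time $T$, which is also the truncation level. Write $a^\pm=(a^\pm_{n,j})\in\R^{\bar J}$, where $\bar J$ is the number of pairs $(n,j)$. The final data are provided by the next lemma.

\begin{lemma}\label{le:data}
For large $T$, there is a linear map $\ba\in\R^{\bar J}\mapsto\ve_T\in\cH$, of norm bounded independently of $T$, with the following property. For small $\ba$, the decomposition of $\vec u(T)=\sum_n\vec Q_n(T)+\ve_T$ satisfies
\[
b(T)=0,\qquad\ve(T)=\ve_T,\qquad a^+(T)=\ba,\qquad a^-(T)=0.
\]
\end{lemma}

\begin{proof}
For each $n$, the independent linear forms of Proposition~\ref{pr:coer} have a dual family in $C_c^\infty\times C_c^\infty$. Translate this family by $\ell_nT$. The matrix of all the forms at time $T$, evaluated on all the translated functions, tends to the identity as $T\to\infty$. Inverting it, we can prescribe the values of all the forms.
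\end{proof}

\begin{proposition}[Uniform estimates]\label{pr:unif}
There exist $C$ and $T_0$ such that, for every $T>T_0$, equation \eqref{waveT} has a solution $\vec u_T\in C([T_0,T];\cH)$ with
\begin{equation}\label{unif}
\Big\|\vec u_T(t)-\sum_n\vec Q_n(t)\Big\|_\cH\le Ct^{2-\sigma}\qquad\text{for }t\in[T_0,T].
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm} assuming Proposition~\ref{pr:unif}}
Let $r_0=\frac{2(d+1)}{d-1}$ and let $r_0'$ be its conjugate exponent. For an interval $I$, set
\begin{gather*}
S(I)=L^{\frac{2(d+1)}{d-2}}(I\times\R^d)\cap L^{r_0}(I;\dot B^{1/2}_{r_0,2}),\qquad S'(I)=L^{r_0'}(I;\dot B^{1/2}_{r_0',2}).
\end{gather*}
We use the Strichartz estimates in the following form \cite{GV}; see also \cite{BCLPZ}. If $t_0\in I$ and $h\in L^1(I;L^2)+S'(I)$, then the solution of $\partial_t^2w-\Delta w=h$ with $\vec w(t_0)\in\cH$ satisfies $\vec w\in C(I;\cH)$ and
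\begin{equation}\label{strichartz}
\sup_I\|\vec w\|_\cH+\|w\|_{S(I)}\lesssim\|\vec w(t_0)\|_\cH+\|h\|_{L^1(I;L^2)+S'(I)}.
\end{equation}
Recall that $\|v\|^2_{\dot B^{1/2}_{r,2}}\sim\int\|v(\cdot+h)-v\|_{L^r}^2|h|^{-d-1}\dd h$. Since $0\le f_T'\le f'$ and $\frac1{r_0'}=\frac1{r_0}+\frac2{d+1}$, H\"older's inequality gives, uniformly in $T$,
\begin{equation}\label{nonlin}
\|f_T(u)\|_{S'(I)}+\|f(u)\|_{S'(I)}\lesssim\|u\|_{S(I)}^p .
\end{equation}

Let $\epsilon_0>0$ be a small constant depending only on $d$. Increasing $T_0$, we may assume that the right-hand side of \eqref{unif} is at most $\epsilon_0$. Fix $T_2>T_0$. The set $\{\sum_n\vec Q_n(t):t\in[T_0,T_2]\}$ is compact in $\cH$. So there is $\tau>0$ such that the free waves issued from its elements have norm at most $\epsilon_0$ in $S([0,\tau])$.

Let $T>T_2+\tau$ and $t\in[T_0,T_2]$. Since $f_T(u_T)$ is continuous in $L^2$, the function $g(s)=\|u_T\|_{S([t,t+s])}$ is finite and continuous on $[0,\tau]$, and $g(0)=0$. By \eqref{strichartz} and \eqref{nonlin}, $g\lesssim\epsilon_0+g^p$. Hence $g\lesssim\epsilon_0$. It follows that $u_T$ is bounded in $S([T_0,T_2])$ as $T\to\infty$.

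By \eqref{unif}, the Rellich theorem and a diagonal argument, we find a sequence $T\to\infty$ and a function $u$ such that, on every $[T_0,T_2]$, $\vec u_T\to\vec u$ weakly-$*$ in $L^\infty_t\cH$, and $u_T\to u$ in $L^p_{\rm loc}$ and almost everywhere. Then $f_T(u_T)\to f(u)$ in $L^1_{\rm loc}$, so $u$ solves \eqref{wave} in distributions. By Fatou's lemma, $u\in S([T_0,T_2])$, and thus $f(u)\in S'([T_0,T_2])$.

The difference between $u$ and the Duhamel integral of $f(u)$ is a free wave of finite energy. Hence $\vec u$ is continuous in $\cH$ by \eqref{strichartz}. By weak lower semicontinuity, \eqref{thm:est} holds for almost every $t$, and therefore for every $t\ge T_0$. \qed

\subsection{Bootstrap setting}
For $|\ba|\le T^{1-\sigma}$, let $u$ be the solution of \eqref{waveT} with the data of Lemma~\ref{le:data} at time $T$. For a large constant $B$, consider the estimates
\begin{equation}\label{boot}
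\|\ve\|_\cH\le Bt^{1-\sigma},\qquad|b|\le B^2t^{2-\sigma},\qquad|a^+|\le t^{1-\sigma},\qquad|a^-|\le t^{1-\sigma}.
\end{equation}
They hold at $t=T$. Let $T_*(\ba)$ be the infimum of the $t\in[T_0,T]$ such that, on $[t,T]$, the solution exists, Proposition~\ref{pr:dec} applies, and \eqref{boot} holds.

We shall choose a small parameter $\delta$, then $B$, and finally $T_0$. The constants denoted by $C$, $O$ or $\lesssim$ do not depend on these three parameters, nor on $T$ and $\ba$. The symbol $o(1)$ stands for a quantity bounded by a function of $t$ which tends to $0$. This function may depend on $\delta$ and $B$, but not on $T_0$, $T$, $\ba$.

For $T_0$ large, \eqref{boot} and \eqref{decay} give $\|\vec u-\sum_n\vec Q_n\|_\cH\le CB^2t^{2-\sigma}\le\delta_0/2$. Hence $u$ and its decomposition are defined on $[T_*,T]$, and slightly to the left of $T_*$ if $T_*>T_0$. To prove Proposition~\ref{pr:unif}, it is enough to find $\ba$ with $T_*(\ba)=T_0$.

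By \eqref{exponents}, we have $m(\sigma-2)>\sigma$. So \eqref{est:G} and \eqref{est:a} give, on $[T_*,T]$,
\begin{equation}\label{boot2}
\|G\|_{L^2}\lesssim t^{-\sigma},\qquad|\dot a_{n,j}^\pm\pm\alpha_{n,j}a_{n,j}^\pm|=o(t^{1-\sigma}).
\end{equation}

\subsection{Energy functional}
Fix $L$ with $\max_n|\ell_n|<L<1$. Let $r=|x|$, $\kappa=\frac{d-1}2$, and
\[
D=\partial_r+\frac\kappa r,\qquad\phi=\min\Big(\frac rt,L\Big),\qquad M_0=\phi D .
\]
Thus $M_0=t^{-1}(x\cdot\nabla+\kappa)$ for $r<Lt$, while $M_0$ is a Morawetz multiplier for $r>Lt$.

Let $0<\delta<\min(L-\max_n|\ell_n|,\frac12\min_{n\ne n'}|\ell_n-\ell_{n'}|)$. Take a smooth function $\Theta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[2,\infty)$, with $0\le\Theta'\le1$. For $n=1,\dots,N$, set
\[
\psi_n=\Theta\Big(\delta\log\frac{\delta t}{|y_n|}\Big),\qquad M_n=\frac{\psi_n^2}t\,(y_n\cdot\nabla+\kappa).
\]
The $\psi_n$ have disjoint supports, contained in $\{r<Lt\}$. With $\delta'=\delta e^{-2/\delta}$,
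\begin{equation}\label{psi}
\psi_n=1\text{ if }|y_n|\le\delta't,\qquad\psi_n=0\text{ if }|y_n|\ge\delta t,\qquad|\nabla_{t,x}\psi_n|\lesssim\frac\delta{|y_n|}.
\end{equation}
We also set $\psi_0^2=1-\sum_{n\ge1}\psi_n^2$. Our multiplier is
\[
M=M_0-\sum_{n=1}^NM_n=\chi\cdot\nabla+\rho .
\]
Its coefficients are locally Lipschitz in $(t,x)$ and satisfy
\begin{equation}\label{chi}
\begin{gathered}
|\chi|\le L,\qquad|\nabla\chi|\lesssim t^{-1},\qquad|\rho|\lesssim(t+r)^{-1},\\
\chi=\ell_n\quad\text{and}\quad\rho=0\qquad\text{for }|y_n|\le\delta't .
\end{gathered}
\end{equation}
In particular, $\|M\e\|_{L^2}\lesssim\|\nabla\e\|_{L^2}$. We define
\[
\cQ(\ve)=\int\big(|\nabla\e|^2+\eta^2+2\eta M\e\big),\qquad\cK=\cQ(\ve)-2\int\Phi .
\]

The derivative of $\cQ$ along the free wave flow is given, for $\e,\eta\in C_c^\infty$, by
\begin{equation}\label{D1}
\cD=2\int\big(\eta(\partial_tM)\e+\eta M\eta+\Delta\e\,M\e\big).
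\end{equation}
After integration by parts, this becomes
\begin{equation}\label{D2}
\begin{aligned}
\cD=\int\Big[&2\eta(\partial_t\chi\cdot\nabla\e+\e\,\partial_t\rho)+(2\rho-\Div\chi)(\eta^2-|\nabla\e|^2)\\
&-2\sum_{i,j}\partial_i\chi_j\,\partial_i\e\,\partial_j\e-2\e\nabla\rho\cdot\nabla\e\Big].
\end{aligned}
\end{equation}
By Hardy's inequality, \eqref{D2} is a bounded quadratic form on $\cH$, locally uniformly in $t$. We deduce by density that if $\ve$ and $\vec S$ are continuous in $\cH$ and $\partial_t\ve=(\eta,\Delta\e)+\vec S$, then $\cQ(\ve)$ is absolutely continuous in time and
\begin{equation}\label{dQ}
\frac\dd{\dd t}\cQ(\ve)=\cD+2\cQ(\ve,\vec S).
\end{equation}
Here $\cQ(\cdot,\cdot)$ is the polar form of $\cQ$.

To compare $\cD$ and $\cQ$, we introduce
\begin{gather*}
\cA=|\nabla\e|^2-(\partial_r\e)^2+\kappa(\kappa-1)\frac{\e^2}{r^2},\qquad e=\eta^2+(D\e)^2+2\phi\,\eta D\e+\cA,\\
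\cN_0=\int\psi_0^2e,\qquad\cN_n=\int\psi_n^2\big(|\nabla\e|^2+\eta^2+2\eta\,\ell_n\cdot\nabla\e\big)\quad(n\ge1).
\end{gather*}
Since $0\le\phi\le L$, we have
\begin{equation}\label{epos}
e\ge(1-L)\big(\eta^2+(D\e)^2\big)+\cA,\qquad\cA\ge0 .
\end{equation}

\begin{lemma}\label{le:mult}
For all $\ve\in\cH$, the following hold.
\begin{enumerate}
\item $\cQ(\ve)=\cN_0+\sum_{n\ge1}\cN_n+O(\delta\|\ve\|_\cH^2)$.
\item $\cN_0\ge(1-L)\int\psi_0^2(|\nabla\e|^2+\eta^2)-C\delta\|\ve\|_\cH^2$.
\item $t\cD\ge-2\cN_0-C\delta\|\ve\|_\cH^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\e,\eta\in C_c^\infty$.

Proof of (i) and (ii). A direct computation gives
\[
(D\e)^2+\cA=|\nabla\e|^2+\kappa\Div\big(r^{-2}\e^2x\big).
\]
Hence $\int e=\int(|\nabla\e|^2+\eta^2+2\eta M_0\e)$. Moreover, for $0\le n\le N$,
\begin{equation}\label{local}
\int\psi_n^2\big((D\e)^2+\cA\big)=\int\psi_n^2|\nabla\e|^2+O(\delta\|\ve\|_\cH^2).
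\end{equation}
Indeed, by \eqref{psi}, the error is at most $C\delta\sum_{n'}\int\e^2/(|x||y_{n'}|)$, and we apply the Cauchy--Schwarz and Hardy inequalities. Together with \eqref{epos}, this proves (ii).

For $n\ge1$, we have $\psi_n^2(M_0-\ell_n\cdot\nabla)=M_n$. Since $|y_n|\le\delta t$ on the support of $\psi_n$, we also have $|M_n\e|\lesssim\delta(|\nabla\e|+|\e|/|y_n|)$. Thus $\|M_n\e\|_{L^2}\lesssim\delta\|\nabla\e\|_{L^2}$, and
\begin{equation}\label{local2}
\int\psi_n^2e=\cN_n+O(\delta\|\ve\|_\cH^2),\qquad\cQ(\ve)=\int e+O(\delta\|\ve\|_\cH^2).
\end{equation}
This proves (i).

Proof of (iii). The form $\cD$ is linear in $M$. So $\cD=\cD_0-\sum_{n\ge1}\cD_n$, where $\cD_n$ corresponds to $M_n$.

\emph{Computation of $\cD_0$.} We use \eqref{D1} in polar coordinates, with $w=r^\kappa\e$ and $v=r^\kappa\eta$. In these variables, $D$ becomes $\partial_r$, and $\Delta$ becomes $\partial_r^2-r^{-2}\Lambda$, where $\Lambda=\kappa(\kappa-1)-\Delta_{\Sp^{d-1}}$. Therefore
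\begin{align*}
\cD_0&=2\iint\Big[\phi_t\,vw_r+\phi\big(vv_r+w_rw_{rr}-r^{-2}w_r\Lambda w\big)\Big]\dd r\,\dd\theta\\
&=\int\Big[2\phi_t\,\eta D\e-\phi_r\big(\eta^2+(D\e)^2\big)+\Big(\phi_r-\frac{2\phi}r\Big)\cA\Big]\dd x .
\end{align*}
There is no boundary term at $r=0$, because $\kappa\ge2$. Inserting the value of $\phi$, we obtain
\begin{equation}\label{D0}
-t\cD_0=\int_{r<Lt}e+\int_{r>Lt}\frac{2Lt}r\cA\le\int_{r<Lt}e+2\int_{r>Lt}e .
\end{equation}

\emph{Computation of $\cD_n$.} The coefficients of $M_n$ are $\chi^{n}=\psi_n^2y_n/t$ and $\rho^{n}=\kappa\psi_n^2/t$. By \eqref{psi},
\[
t\,\partial_i\chi^{n}_j=\psi_n^2\delta_{ij}+O(\delta),\qquad t\,\partial_t\chi^{n}=-\psi_n^2\ell_n+O(\delta),\qquad t|\nabla_{t,x}\rho^{n}|\lesssim\frac\delta{|y_n|}.
\]
In particular, $t(2\rho^n-\Div\chi^n)=-\psi_n^2+O(\delta)$. Now \eqref{D2} and Hardy's inequality give $t\cD_n=-\cN_n+O(\delta\|\ve\|_\cH^2)$.

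Combining this with \eqref{local2} and \eqref{D0}, we find
\[
-t\cD\le\int_{r<Lt}\psi_0^2e+2\int_{r>Lt}\psi_0^2e+C\delta\|\ve\|_\cH^2\le2\cN_0+C\delta\|\ve\|_\cH^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:energy}
There exist $\nu>0$ and $\delta>0$ such that, for any large $B$ and for $T_0$ large enough, the following hold on $[T_*,T]$.
\begin{enumerate}
\item \emph{Coercivity.}
\begin{equation}\label{Kcoer}
\cK\ge\nu\|\ve\|_\cH^2-Ct^{2-2\sigma},\qquad3\cK+t\cD\ge-Ct^{2-2\sigma}.
\end{equation}
\item \emph{Time variation.}
\begin{equation}\label{Kvar}
\frac\dd{\dd t}(t^3\cK)\ge-CBt^{4-2\sigma}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Proof of (i). By \eqref{Taylor2} and the last assertion of Lemma~\ref{le:G},
\[
2\int\Phi=\sum_{n=1}^N\int f'(Q_n)\e^2+o(1)\|\ve\|_\cH^2 .
\]
Let $n\ge1$. By \eqref{psi}, we have $\|\e\nabla\psi_n\|_{L^2}\lesssim\delta\|\ve\|_\cH$ and $\|(1-\psi_n^2)f'(Q_n)\|_{L^{d/2}}=o(1)$. Therefore
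\[
\cN_n-\int f'(Q_n)\e^2=H_n(\psi_n\ve)+(O(\delta)+o(1))\|\ve\|_\cH^2 .
\]
For large $t$, \eqref{orth} gives $\int\psi_n\e\,\zeta_{n,k}=0$. Moreover, $\omega(\psi_n\ve,\vec Y^\pm_{n,j})=a_{n,j}^\pm+o(1)\|\ve\|_\cH$. Applying Proposition~\ref{pr:coer} and \eqref{boot}, we obtain, for some $\mu>0$ independent of $\delta$,
\[
\cN_n-\int f'(Q_n)\e^2\ge\mu\int\psi_n^2(|\nabla\e|^2+\eta^2)-Ct^{2-2\sigma}-(C\delta+o(1))\|\ve\|_\cH^2 .
\]
We sum over $n$, use Lemma~\ref{le:mult} (i), and apply Lemma~\ref{le:mult} (ii) to $\frac13\cN_0$. With $2\nu=\min(\mu,\frac{1-L}3)$, this gives
\[
\cK\ge\tfrac23\cN_0+(2\nu-C\delta-o(1))\|\ve\|_\cH^2-Ct^{2-2\sigma}.
\]
Since $\cN_0\ge0$, and in view of Lemma~\ref{le:mult} (iii), both inequalities in \eqref{Kcoer} hold for $\delta$ small and $T_0$ large. The parameter $\delta$ is now fixed.

Proof of (ii). \textbf{Step 1.} An identity. Thanks to the truncation, $R_1$ and $R_2$ are continuous in time with values in $L^2$, and so are $\partial_t\e$ and $\partial_tU$. We may thus use the chain rule $\partial\Phi=R_1\partial\e+R_2\partial U$ under the integral sign, for any space or time derivative $\partial$. Since $\partial_tU=\Mod_1-\sum_n\ell_n\cdot\nabla U_n$ and $R_1-R_2=f'(U)\e$, we get from \eqref{eq:e}
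\[
\frac\dd{\dd t}\int\Phi=\int R_1\eta-\int f'(U)\e\,\Mod_1-\sum_n\int R_2\,\ell_n\cdot\nabla U_n .
\]
Similarly, integrating by parts,
\[
\int R_1M\e=\int(\rho\,\e R_1-\Phi\Div\chi)-\sum_n\int R_2\,\chi\cdot\nabla U_n .
\]
We apply \eqref{dQ} with $\vec S=(-\Mod_1,R_1+G-\Mod_2)$. The terms $\int R_1\eta$ cancel, and we are left with
\begin{equation}\label{dK}
\dot\cK=\cD+2(\cJ_1+\cJ_2+\cJ_3-\cJ_4),
\end{equation}
where
\begin{align*}
\cJ_1&=\int(\eta+M\e)G,&\cJ_2&=\int(\rho\,\e R_1-\Phi\Div\chi),\\
\cJ_3&=\sum_n\int R_2\,(\ell_n-\chi)\cdot\nabla U_n,&\cJ_4&=\sum_{n,k}\dot b_{n,k}\Big[\cQ(\ve,\vec\Psi_{n,k})-\int f'(U)\e\Psi_{n,k}\Big].
\end{align*}

\textbf{Step 2.} Bounds for the four terms.

\emph{The term $\cJ_1$.} By \eqref{boot} and \eqref{boot2}, $|\cJ_1|\lesssim\|\ve\|_\cH\|G\|_{L^2}\lesssim Bt^{1-2\sigma}$.

\emph{The term $\cJ_2$.} By \eqref{chi}, $\rho$ and $\Div\chi$ are $O(t^{-1})$, and are supported in the set where $|y_n|\ge\delta't$ for all $n$. On this set, $|U|^{p-1}$ has norm $o(1)$ in $L^{d/2}$. By \eqref{Taylor1},
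\[
|\cJ_2|\lesssim t^{-1}\big(o(1)\|\ve\|_\cH^2+\|\ve\|_\cH^{p+1}\big)=o(t^{1-2\sigma}).
\]

\emph{The term $\cJ_3$.} By \eqref{chi} and \eqref{decay}, $\|(\ell_n-\chi)\cdot\nabla U_n\|_{L^{p+1}}\lesssim(\delta't)^{-d/2}$. Hence, by \eqref{Taylor2} and the third condition in \eqref{exponents},
\[
|\cJ_3|\lesssim(\delta't)^{-d/2}B^2t^{-(1+\beta)(\sigma-1)}=o(t^{1-2\sigma}).
\]

\emph{The term $\cJ_4$.} Set $\widetilde M_n=M-\ell_n\cdot\nabla$. Integrating by parts, we see that the bracket in $\cJ_4$ equals
\[
-\int\e\,G_{n,k}+\int\eta\,\widetilde M_n\Psi_{n,k}-\int(\ell_n\cdot\nabla\Psi_{n,k})\,\widetilde M_n\e .
\]
By \eqref{est:Gnk} and the second condition in \eqref{exponents}, the first integral is $o(t^{-2})\|\ve\|_\cH$. The coefficients of $\widetilde M_n$ vanish for $|y_n|\le\delta't$, and $|\rho|\lesssim|y_n|^{-1}$. By \eqref{decay}, the other two integrals are therefore bounded by
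\[
C\|\ve\|_\cH\big\||y|^{1-d}\big\|_{L^2(|y|\ge\delta't)}\lesssim(\delta't)^{1-\frac d2}\|\ve\|_\cH .
\]
This is $o(t^{-1})\|\ve\|_\cH$, since $d\ge5$. With \eqref{est:b}, we obtain $\cJ_4=o(t^{-1})\|\ve\|_\cH^2=o(t^{1-2\sigma})$.

\textbf{Step 3.} Conclusion. By \eqref{dK}, Step 2 and \eqref{Kcoer},
\[
3\cK+t\dot\cK\ge3\cK+t\cD-CBt^{2-2\sigma}\ge-CBt^{2-2\sigma}.
\]
Multiplication by $t^2$ gives \eqref{Kvar}.
\end{proof}

\subsection{End of the proof of Proposition~\ref{pr:unif}}

\begin{lemma}\label{le:close}
For $B$ large, and then $T_0$ large, we have on $[T_*,T]$
\[
\|\ve\|_\cH\le\tfrac12Bt^{1-\sigma},\qquad|b|\le\tfrac12B^2t^{2-\sigma},\qquad|a^-|\le\tfrac12t^{1-\sigma}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:data} and \eqref{Taylor1}, $|\cK(T)|\lesssim T^{2-2\sigma}$. We integrate \eqref{Kvar} over $[t,T]$. Since $\sigma\ge3$,
\[
t^3\cK(t)\le CT^{5-2\sigma}+CBt^{5-2\sigma}\le CBt^{5-2\sigma}.
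\]
By \eqref{Kcoer}, it follows that $\|\ve\|_\cH^2\le CBt^{2-2\sigma}$. Next, \eqref{est:b} and $b(T)=0$ give $|b|\le CBt^{2-\sigma}$. The first two estimates follow for $B$ large. Finally, \eqref{boot2} and $a^-(T)=0$ give
\[
|a_{n,j}^-(t)|\le\int_t^Te^{-\alpha_{n,j}(s-t)}\,o(s^{1-\sigma})\,\dd s=o(t^{1-\sigma}).\qedhere
\]
\end{proof}

The remaining directions are controlled by the argument of \cite{CMM}.

\begin{lemma}\label{le:brouwer}
There exists $\ba$ with $|\ba|\le T^{1-\sigma}$ such that $T_*(\ba)=T_0$.
\end{lemma}

\begin{proof}
Let $g(t)=t^{2\sigma-2}|a^+(t)|^2$ and $\bar\alpha=\min\alpha_{n,j}>0$. At any time in $[T_*,T]$ at which $g=1$, \eqref{boot2} gives
\begin{equation}\label{trans}
\dot g\le\frac{2\sigma-2}t-2\bar\alpha+o(1)\le-\bar\alpha .
\end{equation}
Assume that $T_*(\ba)>T_0$ for every $\ba$ in the closed ball of radius $T^{1-\sigma}$. By Lemma~\ref{le:close}, we must have $g(T_*)=1$. By \eqref{trans}, $g<1$ on $(T_*,T]$, and $g>1$ immediately to the left of $T_*$. The other inequalities in \eqref{boot} are strict on $[T_*,T]$. Since solutions of \eqref{waveT} depend continuously on their data, $T_*$ is a continuous function of $\ba$. Moreover, \eqref{trans} shows that $T_*(\ba)=T$ when $|\ba|=T^{1-\sigma}$. Thus
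\[
\ba\longmapsto(T_*/T)^{\sigma-1}a^+(T_*)
\]
is a continuous retraction of the ball onto its boundary, which is impossible.
\end{proof}

For this choice of $\ba$, \eqref{boot} and \eqref{decay} imply \eqref{unif}. This proves Proposition~\ref{pr:unif}, and hence Theorem~\ref{thm}.

\subsection{Proof of Corollary~\ref{cor}}
For $d=6$, combine Lemma~\ref{le:states} (iii) with Theorem~\ref{thm} (b). Let $d=5$, and set $k_{n,n'}=s_{n,n'}/|s_{n,n'}|^5$ for $n\ne n'$ and $k_{n,n}=0$. By the same two results, it is enough to find an element with all components non-zero in the kernel of the linear map
\[
\Gamma:(\R^5)^N\to\R^N,\qquad\Gamma(\bp_1,\dots,\bp_N)=\Big(\sum_{n'}\bp_{n'}\cdot k_{n,n'}\Big)_{1\le n\le N}.
\]

\emph{Speeds in a hyperplane.} Let $\xi\ne0$ be normal to the hyperplane. If $\bp_{n'}$ is a multiple of $A_{\ell_{n'}}^{-1}\xi$, then $\bp_{n'}\cdot k_{n,n'}=0$ for all $n$. This provides the required element. If the states are already decaying, a rotation of each of them puts its dipole in this position.

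\emph{Almost all speeds.} Fix $n_0$. Choose $\lfloor(N-1)/2\rfloor$ disjoint pairs of indices different from $n_0$, and let $\mathcal P$ be their union, so that $|\mathcal P|\ge N-2$. Let $\mathbf e_1$ be the first basis vector of $\R^5$. The determinant of the matrix $(\mathbf e_1\cdot k_{n,n'})_{n,n'\in\mathcal P}$ is a real analytic function on the connected set of $N$-tuples of distinct speeds.

This function is not identically zero. Indeed, take all the speeds on the axis $\R\mathbf e_1$, with distance $h$ inside each pair and all other distances bounded below. As $h\to0$, the matrix multiplied by $h^4$ tends to a block diagonal matrix with invertible $2\times2$ blocks. Hence the determinant vanishes only on a null set.

Outside this null set, the image of $\{\bp_{n_0}=0\}$ under $\Gamma$ has codimension at most $2$ in $\R^N$. Since $\bp_{n_0}$ ranges over a space of dimension $5$, the kernel of $\Gamma$ contains an element with $\bp_{n_0}\ne0$. Outside the union of the $N$ null sets, this holds for every $n_0$. A vector space is not a finite union of proper subspaces, so some element of the kernel has all its components non-zero. \qed

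\end{document}
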